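\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newcommand{\fr}{\mathfrak}
\newcommand{\h}{\mathfrak h}
\newcommand{\g}{\mathfrak g}
\newcommand{\dd}{\mathfrak d}
\newcommand{\lf}{\mathfrak l}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\s}{\mathfrak s}
\newcommand{\y}{\mathfrak y}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\ot}{\otimes}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pf}{\noindent\textbf{Proof}: }
\newcommand{\epf}{\hfill$\square$\medskip}
\title{Exact quantization and classification\\ of dynamical $r$-matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
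\begin{document}
\maketitle

\begin{abstract}
\noindent We prove that every classical dynamical $r$-matrix on a finite-dimensional weight module is, near any regular point, the limit of an exact solution of the Gervais-Neveu-Felder difference equation, holomorphic in the step. Up to gauge this solution is a twist of a constant $R$-matrix, and its entries are ratios of exponential polynomials. For nondegenerate coupling we classify the classical solutions modulo constant ones. Dynamical quadratic algebras provide an application.
\end{abstract}

\section{Introduction}

Dynamical $R$-matrices go back to Gervais-Neveu \cite{GN} and Felder \cite{Fe}. They depend on a point $\lambda$ in the dual of a commutative Lie algebra $\h$ and obey the Gervais-Neveu-Felder (GNF) equation, a difference equation of step $\gamma$ which extends the Yang-Baxter (YB) equation. The standard solutions are twists of quantum groups \cite{Ba,ABRR,JKOS}:
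\begin{equation}\label{twist}
R(\lambda)=J_{21}(\lambda)^{-1}\,R^0\,J_{12}(\lambda).
\end{equation}
Here $R^0$ is constant and $J$ is rational or trigonometric. For simple Lie algebras, under regularity assumptions on $\h$, the classical solutions were classified in \cite{EV1,Sch} and quantized in this form in \cite{ESS}.

Other Lie algebras occur as well. The dynamical quadratic algebras of Nagy, Avan and Rollet \cite{NAR}, which extend those of \cite{FM} and govern the Ruijsenaars-Schneider model \cite{ACF}, involve four structure matrices with no simple Lie algebra given in advance. That paper asks for a general scheme and for a quasi-Hopf interpretation of its equations. A parametrization by non-dynamical objects was subsequently studied in \cite{AR}.

For an arbitrary $\h$-module, Etingof \cite{Et} conjectured that every classical solution has a quantization as a formal series in $\gamma$. Formal results include \cite{EK} in the constant case, \cite{Xu,EN,Ca} for classes of skew-symmetric solutions, and \cite{Ha} for the modified equation. For constant matrices the equations are algebraic, so a formal solution yields a convergent one. This fails for difference equations: every formal solution of $f(\lambda+\gamma)-f(\lambda)=\gamma/(1+\lambda)$ diverges. Formal quantization therefore does not decide whether the GNF equation can be solved at a nonzero step, nor what functions of $\lambda$ are needed.

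We will show that, up to a local gauge transformation, \emph{every} classical solution is the limit of an exact solution of the form (\ref{twist}). The matrix $J$ is meromorphic on the whole of $\h^*$ for all small complex $\gamma$, and its entries are ratios of exponential polynomials. No unitarity condition and no semisimplicity of the underlying Lie algebra are assumed. We will deduce the same result for the four equations of \cite{NAR}. Finally we will prove that, when the coupling is nondegenerate, the dependence on $\lambda$ always comes from a root system with a generalized Belavin-Drinfeld triple. This extends the classification of \cite{EV1,Sch}, modulo constant solutions, to arbitrary modules.

\section{Dynamical $r$-matrices}

Let $V$ be a finite-dimensional complex vector space and $\cA\subset\End V$ a unital subalgebra, for instance $\End V$ itself. Let $\h\subset\cA$ be a space of simultaneously diagonalizable matrices. A basis $h_i$ of $\h$ gives coordinates $\lambda_i$ on $\h^*$, and $\partial_i=\partial/\partial\lambda_i$. We write $P$ for the flip, $x\wedge x'=x\ot x'-x'\ot x$, and
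\[
[[r,r]]=[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}].
\]

A \emph{dynamical $r$-matrix} is a function $r(\lambda)\in\cA\ot\cA$ of total weight zero such that
\begin{equation}\label{CD}
Z_{123}(r):=[[r,r]]+\sum_i\big(h_i^{(1)}\partial_ir_{23}-h_i^{(2)}\partial_ir_{13}+h_i^{(3)}\partial_ir_{12}\big)=0 .
\end{equation}
We work near a point where $r$ is holomorphic, and translate it to $\lambda=0$. The GNF equation for a zero-weight function $R$ is
\begin{equation}\label{GNF}
R_{12}(\lambda+\gamma h^{(3)})\,R_{13}\,R_{23}(\lambda+\gamma h^{(1)})=R_{23}\,R_{13}(\lambda+\gamma h^{(2)})\,R_{12}.
\end{equation}
An invertible holomorphic function $g(\lambda)\in\cA$ commuting with $\h$ acts on the solutions by the gauge transformations
\begin{align*}
R^g&=g_2(\lambda)\,g_1(\lambda+\gamma h^{(2)})\;R\;g_2(\lambda+\gamma h^{(1)})^{-1}g_1(\lambda)^{-1},\\
r^g&=(g\ot g)\,r\,(g\ot g)^{-1}+\sum_i\partial_ig\,g^{-1}\wedge h_i .
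\end{align*}
If $R=1+\gamma r+O(\gamma^2)$, then $R^g=1+\gamma r^g+O(\gamma^2)$.

We first bring $r$ to a canonical form. The link with Lagrangian subalgebras is due to \cite{Lu,KS}, and the determination of a solution by its value at one point to \cite{ES}. The additional point needed here is that the elements $y_i$ below can be taken central in the zero-weight subalgebra.

Choose functionals $\xi_i(x)=\tr(c_ix)$, with $c_i$ scalar on each weight space of $V$, such that $\xi_i(h_j)=\delta_{ij}$. Then $\xi_i([x,x'])=0$ whenever $x'$ commutes with $\h$.

\begin{lemma}\label{gauge}
(i) A gauge transformation with $g(0)=1$ makes $t=r+r_{21}$ constant and puts the values of $r$ in $\g\ot\g$, where
\[
\g=\{x\in\cA:\ [x\ot1+1\ot x,\,t]=0\}.
\]
(ii) Two solutions $r,r'$ with $t(0)=t'(0)$ and $r(0)-r'(0)\in\h\ot\cA+\cA\ot\h$ are gauge equivalent.
\end{lemma}

\pf The matrices $a_i=(1\ot\xi_i)r$ commute with $\h$. Applying $1\ot\xi_i\ot\xi_j$ to (\ref{CD}) shows that the curvature of the connection $\partial_i-a_i$ takes values in $\h$. By the Bianchi identity it is closed, so it can be removed by adding an $\h$-valued one-form. Trivializing the resulting flat connection gives a gauge in which $a_i\in\h$. Now
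\begin{equation}\label{sym}
\begin{aligned}
Z_{123}+Z_{213}&=[t_{12},r_{13}+r_{23}]+\textstyle\sum_i h_i^{(3)}\partial_it_{12},\\
Z_{123}+Z_{132}&=[r_{12}+r_{13},t_{23}]+\textstyle\sum_i h_i^{(1)}\partial_it_{23}.
\end{aligned}
\end{equation}
Applying $\xi_i$ to space $3$ in the first line gives $\partial_it=0$. The two lines then say that $r\in\g\ot\g$.

For (ii), put both solutions in this gauge. Then $r(0)-r'(0)\in\Lambda^2\h$. Equation (\ref{CD}) gives
\[
\partial_ir\equiv-(1\ot1\ot\xi_i)[r_{13},r_{23}]\pmod{\h\ot\h},
\]
and the right side depends only on $r$ modulo $\h\ot\h$. Hence $r-r'$ takes values in $\Lambda^2\h$. By (\ref{CD}) it is a closed two-form, so it is produced by a gauge transformation $\exp\sum_i u_i(\lambda)h_i$.
\epf

Let $\dd$ be a Lie algebra with a nondegenerate invariant symmetric form and Casimir tensor $\Omega$. Let $\lf$ be a Lagrangian subalgebra and $W$ a Lagrangian complement. Put $r_W=(\Pi\ot1)\Omega\in\lf\ot W$, where $\Pi$ projects onto $\lf$ along $W$. Evaluated on $u,v,w\in\dd$, the tensor $[[r_W,r_W]]$ equals
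\[
\langle u,[\Pi v,\Pi w]\rangle+\langle v,[u-\Pi u,\Pi w]\rangle+\langle w,[u-\Pi u,v-\Pi v]\rangle .
\]
This vanishes when one argument lies in $\lf$. Therefore
\begin{equation}\label{three}
[[r_W,r_W]]\in\Lambda^3\lf,\qquad [[r_W,r_W]](u,v,w)=\langle[u,v],w\rangle\quad(u,v,w\in W).
\end{equation}

\begin{lemma}\label{model}
Let $\lf,\fr k$ be Lagrangian subalgebras with $\lf\cap\fr k=\h$. Let $y_i\in\dd$ commute with each other and with $\h$, and satisfy $\langle y_i,h_j\rangle=\delta_{ij}$, $\langle y_i,y_j\rangle=0$. Write $\y$ for their span and $\lambda y=\sum_i\lambda_iy_i$, and put
\[
W(\lambda)=e^{-\ad\lambda y}(\fr k\cap\y^\perp)\oplus\y .
\]
Then $r_{W(\lambda)}$ has weight zero and solves (\ref{CD}) near $\lambda=0$.
\end{lemma}

\pf The space $W(\lambda)$ is Lagrangian, $\h$-stable, and complementary to $\lf$ for small $\lambda$. We have $\partial_ir_W\in\Lambda^2\lf$. Differentiating $r_W|_{W\times W}=0$ gives $\partial_ir_W(u,v)=-\langle y_i,[u,v]\rangle$ on $W$. So $Z(r_W)\in\Lambda^3\lf$, and it suffices to evaluate it on vectors from the two summands of $W$. The derivative terms and (\ref{three}) both vanish unless exactly one argument lies in $\y$, and in that case they cancel.
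\epf

Take $r$ as in Lemma \ref{gauge}(i), and view $t$ as a map $\g^*\to\g$. The double of $(\g,t)$ is $\dd=\g\oplus\g^*$, with the coadjoint action of $\g$ on $\g^*$ and
\[
[\eta,\eta']=\ad^*_{t\eta}\eta',\qquad
\langle x+\eta,x'+\eta'\rangle=\eta(x')+\eta'(x)+t(\eta,\eta').
\]
The map $p(x+\eta)=x+t\eta$ is a Lie homomorphism onto $\g$, with $(p\ot p)\Omega=t$. It makes $V$ a $\dd$-module. Put
\[
\lf=\h+\{\eta-(\eta\ot1)r(0):\ \eta\in\g^*,\ \eta|_\h=0\}.
\]
This is an $\h$-stable Lagrangian subspace, and $\lf\cap\g=\h$. To see that it is a subalgebra, apply (\ref{three}) to $\g$ and its complement $W=\{\eta-(\eta\ot1)r(0):\eta\in\g^*\}$. Since $(p\ot p)r_W=r_{21}(0)$, we get $[[r_W,r_W]]=[[r_{21},r_{21}]](0)$. By (\ref{CD}) this vanishes on triples of functionals which kill $\h$. Hence $\langle[\lf,\lf],\lf\rangle=0$.

Let $\dd_0$ be the centralizer of $\h$ in $\dd$. The restrictions $\xi_i\in\g^*$ are central in $\dd_0$, and so are the elements
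\begin{equation}\label{y}
y_i=\xi_i-\tfrac12\sum_jt(\xi_i,\xi_j)h_j .
\end{equation}
They satisfy the assumptions of Lemma \ref{model} with $\fr k=\g$. If $\eta|_\h=0$, the projection of $\eta$ onto $\lf$ along $W(0)$ is $\eta-(\eta\ot1)r(0)$ modulo $\h$. Its image under $p$ is $(1\ot\eta)r(0)$ modulo $\h$. Lemma \ref{gauge}(ii) now gives:

\begin{prop}\label{canon}
Every dynamical $r$-matrix is gauge equivalent to $(p\ot p)\,r_{W(\lambda)}$, where $\y$ is central in $\dd_0$. In (\ref{y}) one may use any $\xi_i\in\g^*$ which are invariant under $\g\cap\dd_0$ and satisfy $\xi_i(h_j)=\delta_{ij}$.
\end{prop}

\section{Exact quantization}

Our aim is to obtain $J(\lambda)$ from finitely many linear equations whose coefficients are exponential polynomials in $\lambda$. Until Section \ref{conv} the parameter $\gamma$ is formal and tensor products are completed. A submodule is called saturated if it contains $x$ whenever it contains $\gamma x$.

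\subsection{The non-dynamical quantum group}

Order the group generated by the weights of $V$ by means of a generic real linear form. This gives $\dd=\dd_-\oplus\dd_0\oplus\dd_+$, and likewise for $\lf$ and $\g$. Since $\h\oplus\y$ is central in $\dd_0$ and nondegenerate, its orthogonal $\m$ in $\dd_0$ is an ideal. We have
\[
\lf_0=\fr a\oplus\h,\qquad \g_0=\fr b\oplus\h,\qquad \m=\fr a\oplus\fr b,\qquad \dd_\pm=\lf_\pm\oplus\g_\pm ,
\]
where $\fr a=\lf\cap\m$ and $\fr b=\g\cap\m$. Hence
\[
\p_+=\dd_+\oplus\fr a\oplus\h,\qquad \p_-=\dd_-\oplus\fr b\oplus\y
\]
are complementary Lagrangian subalgebras. Let $\rho\in\p_+\ot\p_-$ be the canonical element.

The Etingof-Kazhdan construction for this Manin triple \cite[Part I]{EK} provides the following.
\begin{itemize}
\item There is a twist $\mathcal F\equiv1$ mod $\gamma$ which turns Drinfeld's quasi-Hopf algebra $U(\dd)[[\gamma]]$ into a quasitriangular Hopf algebra $H$, with
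\[
\cR=\mathcal F_{21}^{-1}e^{\gamma\Omega/2}\mathcal F=1+\gamma\rho+O(\gamma^2).
\]
We have $(\Delta\ot1)\cR=\cR_{13}\cR_{23}$ and $(1\ot\Delta)\cR=\cR_{13}\cR_{12}$.
\item There are mutually dual Hopf subalgebras $H_\pm$ and linear isomorphisms $i_\pm:U(\p_\pm)[[\gamma]]\to H_\pm$, equal to the identity mod $\gamma$. The algebra $H$ is their quantum double, and $\cR\in H_+\ot H_-$ is the canonical element.
\end{itemize}
The construction is natural for automorphisms of the triple. So an element $x$ which normalizes both $\p_+$ and $\p_-$ stays primitive, and $\ad x$ commutes with $i_\pm$. If moreover $x\in\p_\pm$, then $i_\pm(x)=x$. This follows from the definition of $i_\pm$, because right multiplication by $x$ is an endomorphism of the Verma module $U(\dd)/U(\dd)\p_\mp$. These remarks apply to $\h$ and $\y$.

Write $\cR=\sum_{\beta\ge0}\cR_\beta$, with $\cR_\beta$ of weights $(\beta,-\beta)$. The action of $\ad\y$ on
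$U(\p_-)_{-\beta}=U(\dd_-)_{-\beta}\ot U(\fr b\oplus\y)$
involves only the finite-dimensional first factor. Consequently
\begin{equation}\label{exp}
(1\ot e^{\ad\lambda y})\cR_\beta\quad\text{is an exponential polynomial in }\lambda .
\end{equation}
By this we mean a finite combination, with constant coefficients, of products of a monomial and the exponential of a complex linear form.

The zero-weight parts of $H_+$ and $H_-$ are dual Hopf algebras. They contain the central primitive subspaces $\h$ and $\y$, which are nondegenerately paired. Hence $U(\h)$ and $U(\y)$ split off as tensor factors, and
\begin{equation}\label{R0}
\cR_0=\cR_\m\exp\Big(\gamma\sum_ih_i\ot y'_i\Big),\qquad y'_i\in y_i+\gamma\,\y[[\gamma]].
\end{equation}
Here $\cR_\m$ is the $R$-matrix of a Hopf subalgebra $H_\m$ which deforms $U(\m)$ and commutes with $\h\oplus\y$.

Let $M_\lf=(U(\dd)/U(\dd)\lf)[[\gamma]]$, and define $M_\g$ in the same way. As in \cite{EK}, the map $1\mapsto1\ot1$ makes each of them a cocommutative coalgebra in Drinfeld's category, because $\Omega$ kills $1\ot1$. After twisting they are $H$-module coalgebras with $\cR\Delta=\Delta^{\rm op}$. The next lemma is proved in Appendix A.

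\begin{lemma}\label{vac}
After a further twist of $H$ by an element of $H_\m\ot H_\m$, which does not change $\rho$, there are group-like elements $1_\lf\in M_\lf$ and $1_\g\in M_\g$ of weight zero, equal to $1$ mod $\gamma$, such that
\[
\cR_\m(1_\lf\ot1)=1_\lf\ot1\ \text{ in }M_\lf\ot H_\m,\qquad
\cR_\m(1\ot1_\g)=1\ot1_\g\ \text{ in }H_\m\ot M_\g .
\]
\end{lemma}

We perform this twist and absorb it in $\mathcal F$. It preserves (\ref{exp}) and (\ref{R0}). For $\lambda\in\gamma\h^*$ the element $1_\lambda=e^{-\lambda y'}1_\g$ is group-like. For a vector $u$ of weight $w$ in any module,
\begin{equation}\label{shift}
\cR_0(1_\lf\ot1_\lambda)=1_\lf\ot1_\lambda,\qquad \cR_0(u\ot1_{\lambda+\gamma w})=u\ot1_\lambda .
\end{equation}
The second identity is the source of the dynamical shift.

\subsection{An auxiliary exchange algebra}

Let $X\subset M_\lf$ be the smallest closed saturated submodule which contains $1_\lf$ and is stable under the first tensor components of $\cR$. Let $Y\subset M_\g$ be the smallest one which contains $1_\g$ and is stable under the second components and under $\y$. The coproduct formulas for $\cR$ show that both are subcoalgebras. The weights of $X$ are $\ge0$, and its zero-weight part is spanned by $1_\lf$. The weights of $Y$ are $\le0$.

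Modulo $\gamma$, the coalgebra $M_\lf$ is $\h$-equivariantly isomorphic to $S(\dd/\lf)$. The degree $k$ part of an element is recovered from its $k$-fold coproduct by projecting each factor to $\dd/\lf$. Hence $X/\gamma X\subset S(\dd_+/\lf_+)$. Equality holds, because $X/\gamma X$ contains $U(\dd_+)1$. The same argument gives $Y/\gamma Y\subset S((\dd/\g)_{\le0})$.

The graded dual $N=\bigoplus_\beta X_\beta^*$ is thus an algebra, of finite rank in each weight, which deforms a polynomial ring. The map
\[
\ell:N\to H,\qquad \ell(a)=(a\ot1)\,\cR(1_\lf\ot1)
\]
is a homomorphism. Let $a_k\in N$ be homogeneous lifts of a basis of $(\dd_+/\lf_+)^*$. Their ordered monomials form a basis of $N$. The elements $F_k=\gamma^{-1}\ell(a_k)$ lie in $H$ and reduce mod $\gamma$ to a basis of $\lf_+^\perp\cap\dd_-=\lf_-$. From now on $F$ runs over the ordered monomials in the $F_k$.

Let $\mathrm{pr}_0$ be the projection on weight zero, and put
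\[
Y^\lambda=\{m\in Y:\ (\mathrm{pr}_0\ot1)\Delta m=1_\lambda\ot m\}=e^{-\lambda y'}Y^0 .
\]

\begin{lemma}\label{basis}
The vectors $F1_\lambda$ form a basis of each weight space of $Y^\lambda$. If $u$ has weight $w$, the second components of $\cR(u\ot1_{\lambda+\gamma w})$ lie in $Y^\lambda$.
\end{lemma}

\pf The formula $(1\ot\Delta)\cR=\cR_{13}\cR_{12}$ and (\ref{shift}) give the second assertion, and also show that $F1_\lambda\in Y^\lambda$. The submodule $Y^\lambda$ is saturated, and its defining condition gives $Y^\lambda/\gamma Y^\lambda\subset S(\dd_-/\g_-)$. Since $\dd_-=\lf_-\oplus\g_-$, the $F1_\lambda$ are linearly independent mod $\gamma$, and in each weight their number is the dimension of that weight space of $S(\dd_-/\g_-)$.
\epf

Let $U$ be a tensor power of $V[[\gamma]]$. By Lemma \ref{basis}, the equation
\begin{equation}\label{G}
\sum_FG_F(\lambda)u\ot F1_\lambda=\cR(u\ot1_{\lambda+\gamma w})\qquad(u\in U\text{ of weight }w)
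\end{equation}
defines operators $G_F(\lambda)$ on $U$. Only finitely many are nonzero, and $G_1=1$.

To see that they define a twist, we invert $\gamma$ and use $X,Y$ as auxiliary spaces. A \emph{representation} will mean a space $Q$ with an action of $N$ and a coaction of $Y$. We write them as $L\in X\ot\End Q$ (completed with respect to weights) and $K\in\End Q\ot Y$, and require
\begin{equation}\label{LK}
\Delta_XL=L_1L_2,\qquad \Delta_YK=K_1K_2,\qquad KL=\cR_{XY}\,LK .
\end{equation}
The indices label copies of the auxiliary space. Then $Q\ot U$ is again a representation, with operators
\[
\cR_{XU}L\qquad\text{and}\qquad\cR_{UY}^{-1}K .
\]
Indeed the first two relations follow from the coproduct formulas, and the third from the YB equation
$\cR_{UY}^{-1}\cR_{XU}\cR_{XY}=\cR_{XY}\cR_{XU}\cR_{UY}^{-1}$.
The coproduct formulas also give $(Q\ot U)\ot U'=Q\ot(U\ot U')$. Every $H$-linear map $U\to U'$ induces a morphism $Q\ot U\to Q\ot U'$.

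Let $N_\lambda=N[\gamma^{-1}]$, with unit element $v$. Let $L$ act by left multiplication, and define $K$ by
\[
KLv=\cR_{XY}(Lv\ot1_\lambda).
\]
This is a representation, because
\begin{align*}
KL_1L_2v&=\cR_{X_1Y}\cR_{X_2Y}(L_1L_2v\ot1_\lambda)=\cR_{X_1Y}L_1KL_2v,\\
K_1K_2Lv&=\cR_{XY_2}\cR_{XY_1}(Lv\ot1_\lambda\ot1_\lambda)=(\Delta_YK)Lv .
\end{align*}
Morphisms $N_\mu\to Q$ correspond to vectors $q\in Q$ with $Kq=q\ot1_\mu$. Let $v^*$ be evaluation at $1_\lf$, so that $v^*L=1_\lf\ot v^*$. The map $v^*K$ sends $a\in N_\lambda$ to $\ell(a)1_\lambda$. By Lemma \ref{basis} it is, in each weight, a bijection onto $Y^\lambda[\gamma^{-1}]$.

\begin{lemma}\label{inter}
For $u\in U$ of weight $w$ there is a unique morphism $\Phi^u:N_{\lambda+\gamma w}\to N_\lambda\ot U$ with $v^*\Phi^uv=u$.
\end{lemma}

\pf Put $\mu=\lambda+\gamma w$. We seek $q\in N_\lambda\ot U$ with $v^*q=u$ and
\begin{equation}\label{sing}
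Kq=\cR_{UY}(q\ot1_\mu),
\end{equation}
where $K$ acts on $N_\lambda$. Applying $v^*$ gives $v^*Kq=\cR_{UY}(u\ot1_\mu)$. By Lemma \ref{basis} this has exactly one solution, namely $q=\sum_F\ell^{-1}(F)\ot G_F(\lambda)u$. For this $q$, the injective map $v^*K_1$ sends both sides of (\ref{sing}) to $\cR_{UY_2}\cR_{UY_1}(u\ot1_\mu\ot1_\mu)$. So (\ref{sing}) holds.
\epf

\subsection{Fusion}

We now follow the exchange construction of \cite{EV2}. Define
$J_{U,U'}(\lambda)(u\ot u')=v^*(\Phi^u\ot1)\Phi^{u'}v$.
Since $v^*(a\,\Phi^uv)=\ell(a)u$ for $a\in N$, we obtain
\begin{equation}\label{J}
J(\lambda)(u\ot u')=\sum_FFu\ot G_F(\lambda+\gamma w)u'\qquad(u\text{ of weight }w).
\end{equation}
Thus $J-1$ is a finite sum of terms of weights $(-\beta,\beta)$ with $\beta>0$. Composing three morphisms and using the uniqueness in Lemma \ref{inter} gives the shifted cocycle identity
\begin{equation}\label{coc}
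J_{V\ot V,V}(\lambda)\,J_{12}(\lambda)=J_{V,V\ot V}(\lambda)\,J_{23}(\lambda+\gamma h^{(1)}).
\end{equation}

Let $R^0$ be the image of $\cR$ on $V\ot V$, and define $R$ by (\ref{twist}), so that $PR=J^{-1}PR^0J$. The operator $PR^0$ is $H$-linear. Hence $(PR^0)_{12}$ commutes with $J_{V\ot V,V}$ and $(PR^0)_{23}$ commutes with $J_{V,V\ot V}$. Conjugation by (\ref{coc}) therefore takes these two operators to $(PR)_{12}(\lambda)$ and $(PR)_{23}(\lambda+\gamma h^{(1)})$. The braid relation for the latter pair is exactly (\ref{GNF}).

\subsection{Convergence and the classical limit}\label{conv}

Multiply (\ref{G}) by $1\ot e^{\lambda y'}$:
\begin{equation}\label{lin}
\sum_FG_F(\lambda)u\ot(e^{\ad\lambda y'}F)1_\g=\big((1\ot e^{\ad\lambda y'})\cR\big)(u\ot1_{\gamma w}).
\end{equation}
In each weight this is a finite square linear system in $Y^0$. By (\ref{exp}) its coefficients and its right side are exponential polynomials in $c\lambda$, where the matrix $c=1+O(\gamma)$ is defined by $\lambda y'=(c\lambda)y$. By Lemma \ref{basis} its determinant is a unit at $\lambda=0$. Cramer's rule and (\ref{J}) give, on $V\ot V$,
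\begin{equation}\label{ratio}
J(\lambda)=\mathcal N(c\lambda)/\mathcal D(c\lambda).
\end{equation}
Here $\mathcal N$ and $\mathcal D$ are exponential polynomials with coefficients in $(\cA\ot\cA)[[\gamma]]$ and $\C[[\gamma]]$ respectively, and $\mathcal D(0)$ is a unit. A power series in $(\lambda,\gamma)$ which vanishes for all $\lambda\in\gamma\h^*$ is zero. So (\ref{GNF}) and (\ref{lin}) hold with $\lambda$ as an independent variable.

Let $e_k,f_k$ be dual bases of $\dd_+,\dd_-$. Let $\Pi_\lambda$ project $\dd_-$ onto $\lf_-$ along $e^{-\ad\lambda y}\g_-$. The terms of order $\gamma$ in (\ref{lin}) give
\[
J=1+\gamma\,(p\ot p)\sigma+O(\gamma^2),\qquad \sigma=\sum_k\Pi_\lambda f_k\ot e_k .
\]
The tensor $\sigma$ is the component of $r_{W(\lambda)}$ in $\dd_-\ot\dd_+$. Moreover $r_{W(\lambda)}$ and $\rho$ have the same symmetric part and the same component in $\dd_0\ot\dd_0$. Hence $r_{W(\lambda)}=\rho+\sigma-\sigma_{21}$, and
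\[
R=1+\gamma\,(p\ot p)\,r_{W(\lambda)}+O(\gamma^2).
\]

The solution is now described by \emph{finitely many} series in $\gamma$: the entries of $c$, the coefficients of $\mathcal N$ and $\mathcal D$, and the entries of the image $F^0\in(\cA\ot\cA)[[\gamma]]$ of $\mathcal F$. Regard them as unknowns, and put $R^0=(F^0_{21})^{-1}e^{\gamma t/2}F^0$. Impose the weight conditions on $F^0$ and $J-1$, the YB equation for $R^0$, and all Taylor coefficients of (\ref{GNF}) at $\lambda=0$. These equations are analytic in $\gamma$ and in the unknowns, near their values at $\gamma=0$. The ring of convergent series is noetherian, so finitely many of them generate the rest.

Artin's theorem \cite{Ar} states that a formal solution of a finite analytic system agrees, to any prescribed order, with a convergent solution. We choose one which agrees mod $\gamma^2$. This preserves the classical limit. Together with Proposition \ref{canon}, this proves our main result.

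\begin{theorem}\label{main}
Let $r$ be any dynamical $r$-matrix, holomorphic near $0$. There exist $\epsilon>0$, a gauge transformation $g(\lambda)$ defined near $0$, and zero-weight functions $R^0(\gamma)$, $J(\lambda,\gamma)$ with values in $\cA\ot\cA$, with the following properties.
\begin{enumerate}
\item $R^0$ is holomorphic for $|\gamma|<\epsilon$ and solves the constant YB equation. It has the form $(F^0_{21})^{-1}e^{\gamma t/2}F^0$, with $t=r(0)+r_{21}(0)$ and $F^0(\gamma)\in\cA\ot\cA$.
\item $J$ is meromorphic on $\h^*\times\{|\gamma|<\epsilon\}$ and is a ratio (\ref{ratio}) of exponential polynomials in $\lambda$. The difference $J-1$ is a sum of terms of weights $(-\beta,\beta)$, $\beta>0$.
\item The function
\[
R=\big(J_{21}^{-1}\,R^0\,J_{12}\big)^g
\]
is holomorphic near $(\lambda,\gamma)=(0,0)$, solves the difference equation (\ref{GNF}), and satisfies $R=1+\gamma r+O(\gamma^2)$.
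\end{enumerate}
\end{theorem}

\section{Dynamical quadratic algebras}

The exchange relation of \cite{NAR} is
\[
A_{12}T_1B_{12}T_2(\lambda+\gamma h^{(1)})=T_2C_{12}T_1(\lambda+\gamma h^{(2)})D_{12}.
\]
Here $C=B_{21}$, the matrix $B$ commutes with $\h\ot1$, and $D$ has weight zero. The consistency conditions are the constant YB equation for $A$, the GNF equation for $D$, and
\begin{equation}\label{ABCD}
\begin{aligned}
D_{12}B_{13}B_{23}(\lambda+\gamma h^{(1)})&=B_{23}B_{13}(\lambda+\gamma h^{(2)})D_{12},\\
A_{12}C_{13}C_{23}&=C_{23}C_{13}A_{12}(\lambda+\gamma h^{(3)}).
\end{aligned}
\end{equation}
Their classical versions, with $c=b_{21}$ and the same weight conditions, are $[[a,a]]=0$, $Z(d)=0$ and
\begin{equation}\label{abcd}
\begin{aligned}
{}[d_{12},b_{13}+b_{23}]+[b_{13},b_{23}]+\textstyle\sum_i\big(h_i^{(1)}\partial_ib_{23}-h_i^{(2)}\partial_ib_{13}\big)&=0,\\
[a_{12},c_{13}+c_{23}]+[c_{13},c_{23}]-\textstyle\sum_ih_i^{(3)}\partial_ia_{12}&=0 .
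\end{aligned}
\end{equation}

Let $V'$ be a copy of $V$ on which $\h$ acts by zero, and take $\cA=\End V\oplus\End V'$. Let $r$ have the blocks $d$, $b$, $-c$, $a_{21}$ on $VV$, $VV'$, $V'V$, $V'V'$. After relabelling the spaces, the blocks $VVV$, $VVV'$, $VV'V'$, $V'V'V'$ of (\ref{CD}) are the four classical equations. The remaining blocks follow from (\ref{sym}), since $r+r_{21}$ has no mixed block. So $r$ is a dynamical $r$-matrix.

Apply Theorem \ref{main}, and call $D$, $B$, $A_{21}$ the blocks $VV$, $VV'$, $V'V'$ of $R$. The same four blocks of (\ref{GNF}) are the four quantum equations. Since $\End V'$ has weight zero, $J=1$ on every block which involves $V'$. We have obtained:

\begin{theorem}
Near any regular point, every solution $(a,b,c,d)$ of the classical equations is the limit of a solution of the quantum equations which is holomorphic in $(\lambda,\gamma)$. It has the form
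\begin{gather*}
A=g'_1g'_2\,A^0\,(g'_1g'_2)^{-1},\qquad D=(J_{21}^{-1}D^0J_{12})^g,\\
B=C_{21}=g_1g'_2\,B^0\,g'_2(\lambda+\gamma h^{(1)})^{-1}g_1^{-1}.
\end{gather*}
Here $g(\lambda),g'(\lambda)\in GL(V)$, $J$ is as in Theorem \ref{main}, and $A^0,B^0,B^0_{21},D^0$ solve the non-dynamical equations of \cite{FM}.
\end{theorem}

Suppose that $a+a_{21}=d+d_{21}=\alpha P$, as in \cite{NAR}. By property 1 of Theorem \ref{main}, $PA$ and $PD$ are then annihilated by $(x-e^{\gamma\alpha/2})(x+e^{-\gamma\alpha/2})$. For $\alpha=0$ this is the unitarity condition $A_{21}A_{12}=D_{21}D_{12}=1$.

\section{Classification}

We say that $r$ has \emph{nondegenerate coupling} if, for every nonzero traceless $x\in\h$, the partial trace $\tr_1((x\ot1)t)$ at $\lambda=0$ is not nilpotent. This condition is gauge invariant. It holds when $t=\alpha P$ with $\alpha\neq0$. It also holds when $t$ is a nonzero multiple of the Casimir tensor of a simple subalgebra of $\End V$ containing $\h$.

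We first describe the building blocks. Let $\s=\n_-\oplus\fr c\oplus\n_+$ be a semisimple Lie algebra with a nondegenerate invariant form, which we use to identify $\fr c^*$ with $\fr c$. Choose root vectors with $(e_\alpha,f_\alpha)=1$. Let $T:\Gamma_1\to\Gamma_2$ be an isometric bijection between two sets of simple roots, that is, a generalized Belavin-Drinfeld triple. Let $\theta$ be an endomorphism of $\n_+$ which sends $e_\alpha$ to a nonzero multiple of $e_{T\alpha}$ for $\alpha\in\Gamma_1$ and kills the other simple root vectors. Assume that $1-\theta$ is invertible, and let $\theta^*$ be the adjoint map on $\n_-$.

Let $\fr z$ be a commutative Lie algebra with a nondegenerate symmetric form and a Lagrangian subspace $\fr z_+$. Put $\fr e=\fr z\oplus\s\oplus\s$, with the opposite form on the second copy of $\s$. Put $\fr e_0=\fr z\oplus\fr c\oplus\fr c$ and $\fr k=\fr z_+\oplus\s_{\rm diag}$. Choose a Lagrangian subspace $\fr u_0\subset\fr e_0$ containing $(\alpha,T\alpha)$ for all $\alpha\in\Gamma_1$. Then
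\begin{equation}\label{u}
\fr u=\fr u_0\oplus\{\bar e=(e,\theta e):e\in\n_+\}\oplus\{\bar f=(\theta^*f,f):f\in\n_-\}
\end{equation}
is a Lagrangian subalgebra, and $\h=\fr u\cap\fr k$ lies in $\fr e_0$. Take $\y\subset\fr e_0$ and $W(\lambda)$ as in Lemma \ref{model}, and put
\[
W_\infty=(\n_-,0)\oplus(W(0)\cap\fr e_0)\oplus(0,\n_+).
\]
This is a Lagrangian subalgebra complementary to $\fr u$. So $r_{W_\infty}$ solves the constant equation, and $\delta(x)=[x\ot1+1\ot x,r_{W_\infty}]$ is a cobracket on $\fr u$, dual to the bracket of $W_\infty$. Let $\kappa_\alpha$ and $\kappa'_\alpha$ be the projections of $(\alpha,0)$ and $(0,\alpha)$ onto $\fr u$ along $W_\infty$. Then $\kappa_\alpha+\kappa'_\alpha\in\h$, and for simple $\alpha$
\[
\delta(\fr u_0)=0,\qquad\delta(\bar e_\alpha)=\bar e_\alpha\wedge\kappa_\alpha,\qquad\delta(\bar f_\alpha)=\bar f_\alpha\wedge\kappa'_\alpha .
\]

Define $z(\lambda)e_\alpha=e^{\lambda(\kappa_\alpha+\kappa'_\alpha)}e_\alpha$. The space $W(\lambda)$ contains all the vectors $(e,ze)$. So the projection of $(0,e)$ onto $\fr u$ along $W(\lambda)$ is $-\overline{(z-\theta)^{-1}e}$. Since $\langle(0,e),\bar f\rangle=-(e,f)$, we find
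\begin{equation}\label{j}
j(\lambda):=r_{W(\lambda)}-r_{W_\infty}=\sum_{\alpha>0}\overline{(z(\lambda)-\theta)^{-1}e_\alpha}\wedge\bar f_\alpha\ \in\Lambda^2\fr u .
\end{equation}

\begin{theorem}\label{class}
Let $\pi$ be a representation of $\fr u$ in $V$ which extends the action of $\h$. Let $r^0$ be a constant matrix such that
\[
[[r^0,r^0]]=0,\qquad[\pi(x)\ot1+1\ot\pi(x),\,r^0]=(\pi\ot\pi)\delta(x)\quad(x\in\fr u).
\]
Then $r^0+(\pi\ot\pi)j(\lambda)$ is a dynamical $r$-matrix. Every dynamical $r$-matrix with nondegenerate coupling is gauge equivalent to one of this form.
\end{theorem}

\pf Since $j$ is skew, the cross terms in $Z(r^0+(\pi\ot\pi)j)$ involve $r^0$ only through $\delta$. This expression is therefore the image under $\pi^{\ot3}$ of $Z(r_{W_\infty}+j)=0$.

Conversely, take $r,\g,\dd,\lf$ as in Section 2. The image of $\g$ in the sum of the composition factors of $V$ is reductive, and $\h$ injects into it. Write this image as $\fr z_+\oplus\s_0\oplus\s$. Here $\fr z_+$ is the centre, $\s_0$ is the sum of the simple ideals on which the component of $t$ vanishes, and $\s$ is the sum of the others.

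If $x\in\h$ has its image in $\s_0$, then $x$ is traceless and $\tr_1((x\ot1)t)$ acts by zero on all composition factors. By assumption $x=0$. Thus $\h$ meets trivially the kernel $\fr i$ of $\g\to\fr z_+\oplus\s$.

The subspace $\fr i^\perp=\g\oplus(\g/\fr i)^*$ is a subalgebra of $\dd$. The quotient $\fr i^\perp/\fr i$ is the double of $\g/\fr i$, so it has the form $\fr e=\fr z\oplus\s\oplus\s$, with $\g/\fr i=\fr k$. Since $\lf\cap\fr i=0$, the algebra $\lf\cap\fr i^\perp$ maps isomorphically onto a Lagrangian subalgebra $\fr u\subset\fr e$, and $\fr u\cap\fr k=\h$. Appendix B shows that $\fr u$ has the form (\ref{u}). Let $\pi$ be the restriction of $p$ to $\fr u\cong\lf\cap\fr i^\perp$.

The centralizer of $\h$ in $\g/\fr i$ is reductive and has $\h$ in its centre. So in Proposition \ref{canon} we can take the $\xi_i$ in $(\g/\fr i)^*$, invariant under this centralizer. The images of the $y_i$ then lie in $\fr e_0$.

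Any Lagrangian complement $W$ of $\fr u$ in $\fr e$ has as preimage in $\fr i^\perp$ a Lagrangian complement $\widetilde W$ of $\lf$ in $\dd$. For two of them, $r_{\widetilde W}-r_{\widetilde W'}$ lies in $\Lambda^2(\lf\cap\fr i^\perp)$ and is identified with $r_W-r_{W'}$. The preimage of $W(\lambda)$ is the complement used in Proposition \ref{canon}. Hence $r$ is gauge equivalent to $r^0+(\pi\ot\pi)j$, with $r^0=(p\ot p)r_{\widetilde W_\infty}$. Both conditions on $r^0$ hold because $\widetilde W_\infty$ is a subalgebra with quotient $W_\infty$.
\epf

\subsection{An example}

Take $\fr z=0$, let $T$ be the identity of the whole Dynkin diagram, and let $\pi$ be the first projection followed by a faithful representation of $\s$. Then $\h=\fr c$, and we may take for $r^0$ the standard $r$-matrix. After a translation of $\lambda$, Theorem \ref{class} gives
\[
r(\lambda)=\tfrac12\Omega_\s+\tfrac12\sum_{\alpha>0}\coth\tfrac{(\lambda,\alpha)}2\;e_\alpha\wedge f_\alpha ,
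\]
the basic trigonometric solution of \cite{EV1}. The first projection for a general triple gives solutions of the type found in \cite{Sch}. For a general triple $\fr u$ is not reductive, and the theorem also involves representations of $\fr u$ which do not come from $\s$.

\section{Conclusion}

Every classical dynamical $r$-matrix, and every classical solution of the four equations of \cite{NAR}, is locally the limit of an exact quantum solution obtained by twisting a constant one. For nondegenerate coupling the dependence on $\lambda$ is given by the single formula (\ref{j}).

The results have some limits. The twist is global in $\lambda$, but the gauge transformation back to the original $r$ is local, and we do not claim that its continuation is single-valued. The formal twist is given by (\ref{G}) and (\ref{J}), whereas its convergent version comes from an existence theorem. Spectral parameters and noncommutative $\h$ are not treated.

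Two questions remain. One is whether every quantum solution of the form $1+O(\gamma)$ is gauge equivalent to a twist (\ref{twist}). The other is to find the analogue of (\ref{j}) for degenerate coupling, where Theorem \ref{main} applies but Theorem \ref{class} does not.

\section*{Appendix A}

We prove Lemma \ref{vac} in three steps.

\emph{Removal of the nonzero weights.} The algebra $\cO=M_\lf^*$ deforms the ring of formal power series on $\dd/\lf$. Choose homogeneous lifts of the coordinates. Order them with the negative weights first, then the zero weights, then the positive ones. The ordered monomials form a topological basis of $\cO$.

Let $I$ be the closed left ideal generated by all elements of positive weight. Let $I'\subset I$ be the closed span of the ordered monomials which contain a positive coordinate. Every element of positive weight lies in $I'$, so $I$ is generated by the positive coordinates. Reordering a product of positive coordinates changes it by $\gamma$ times an element of positive weight. Hence $I\subset I'+\gamma I$, and so $I=I'$.

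The coproduct of $M_\lf$ satisfies $\Delta=\cR_{21}\Delta^{\rm op}=\cR^{-1}\Delta^{\rm op}$. Since $\cR=\sum_{\beta\ge0}\cR_\beta$, one of these two identities rewrites any product $ab$ as $\sum b'a'$, with each $a'$ of weight at least that of $a$. Therefore $I$ is a two-sided ideal. All weights of $\cO/I$ are $\le0$, so its negative part is an ideal too.

The resulting quotient $\cO_0$ has as a basis the monomials in the zero-weight coordinates. It carries a right action of $H_\m$ and is commutative with respect to $\cR_\m$. Modulo $\gamma$ it equals $\cO_{\fr a}[[s_1,\dots,s_n]]$, where $\cO_{\fr a}=(U(\m)/U(\m)\fr a)^*$ and the $s_i$ are $\m$-invariant coordinates on $\y$.

\emph{Removal of the coordinates $s_i$.} We lift each $s_i$ to an $H_\m$-invariant element. Suppose that a lift $s$ satisfies $s\cdot x=\varepsilon(x)s+\gamma^k\varphi(x)$ for all $x\in H_\m$, where $\varepsilon$ is the counit. Modulo $\gamma$, $\varphi$ is a one-cocycle of $\m$ with values in $\cO_{\fr a}[[s_1,\dots,s_n]]$.

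By commutativity, the product $sb$ is unchanged if we first apply $(\cR_\m)_{21}\cR_\m$ to $s\ot b$. The element $(\cR_\m)_{21}\cR_\m-1=\gamma\Omega_\m+O(\gamma^2)$ is killed by $\varepsilon\ot1$. At order $\gamma^{k+1}$ we therefore get
\[
\sum_m\varphi(x_m)\,(b\cdot x^m)=0\qquad\text{for all }b,
\]
where $x_m,x^m$ are dual bases of $\m$. Evaluate at the base point of $\cO_{\fr a}$. This shows that $\sum_m\varphi(x_m)x^m$ has its value there in $\fr a=\fr a^\perp$, so that $\varphi|_{\fr a}$ vanishes there. By Shapiro's lemma $\varphi$ is a coboundary, and we can correct $s$ at order $\gamma^k$.

The invariant lifts are central and form a regular sequence mod $\gamma$. The quotient of $\cO_0$ by them is thus a flat deformation of $\cO_{\fr a}$. Its continuous dual is an $H_\m$-stable subcoalgebra $C_\lf\subset M_\lf$ of weight zero. It is cocommutative for $\cR_\m$ and deforms $U(\m)/U(\m)\fr a$. In the same way we obtain $C_\g\subset M_\g$, which deforms $U(\m)/U(\m)\fr b$.

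\emph{The twist.} This step adapts the argument of \cite{EK}. Since $\m=\fr a\oplus\fr b$, the braided tensor product coalgebra $C_\lf\ot C_\g$ is a free $H_\m$-module on a generator $u\equiv1\ot1$ of counit $1$. Write $\Delta u=\mathcal F'(u\ot u)$. By coassociativity $\mathcal F'\in H_\m\ot H_\m$ is a twist, and after twisting by it the generator is group-like.

The two counit projections are coalgebra maps. It follows that the generator is now $1_\lf\ot1_\g$, with $1_\lf$ and $1_\g$ group-like. Because it is itself group-like, $\cR_\m$ fixes $1_\lf\ot1_\g$. By cocommutativity $\cR_\m$ also fixes $1_\lf\ot1_\lf$ and $1_\g\ot1_\g$. The coproduct formulas then show that it fixes $1_\lf\ot(1_\lf\ot1_\g)$ and $(1_\lf\ot1_\g)\ot1_\g$. Since $1_\lf\ot1_\g$ generates a free module, the two identities of the lemma follow.

These identities force the first-order term of the new $\cR_\m$ to lie in $\fr a\ot\fr b$. Its sum with its flip is still $\Omega_\m$. So it is the canonical element, and $\rho$ is unchanged.

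\section*{Appendix B}

Let $\fr u\subset\fr e$ be a Lagrangian subalgebra such that $\fr u\cap\fr k$ consists of $\ad$-semisimple elements. We bring it to the form (\ref{u}). The induction is of the kind used in \cite{BD,EL}.

We may exchange the two copies of any simple ideal of $\s$, since this preserves $\fr k$. So we may assume that the ratios of the form to the Killing forms of the simple ideals lie in an open half-plane bounded by a line through $0$.

Delorme's theorem \cite{De} describes the Lagrangian subalgebras of a complex reductive Lie algebra with a nondegenerate invariant form. Each is the sum of three parts: the nilradical of a parabolic subalgebra, a Lagrangian subspace of the centre of its Levi factor, and the fixed points of an involution of the semisimple part of that factor. The involution exchanges the simple ideals in pairs and reverses the sign of the form.

By our choice of signs, each pair has one member in each copy of $\s$. So $\fr u$ is given by two parabolic subalgebras $\p,\p'\subset\s$, an isometry $\theta:\s_1\to\s_1'$ of their semisimple quotients, and a central part. Let $\n,\n'$ be the nilradicals. Our assumption implies:
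\begin{quote}
$(*)$ no nonzero nilpotent element of $\p\cap\p'$ has images in $\s_1$ and $\s_1'$ which correspond under $\theta$.
\end{quote}

We claim that $(*)$ yields opposite Borel subalgebras $\fr b\subset\p$ and $\fr b'\subset\p'$, with intersection $\fr c$, such that $\theta$ matches the two images of $\fr c$ and takes the image of $\fr b$ to the opposite of the image of $\fr b'$. We argue by induction on $\dim\s$.

If $\p=\s$, then $\p'=\s$ and $\theta$ is an automorphism. Its unipotent part is $\exp\ad x$, with $x$ nilpotent and fixed by $\theta$. By $(*)$, $\theta$ is semisimple. It therefore preserves a Borel subalgebra and a Cartan subalgebra inside it \cite[Theorem 7.5]{St}, which proves the claim in this case.

Otherwise, choose Levi factors $\m,\m'$ of $\p,\p'$ with a common Cartan subalgebra. By $(*)$ we have $\n\cap\n'=0$, so
\[
\fr q=\p\cap\p'=(\m\cap\m')\oplus(\m\cap\n')\oplus(\n\cap\m').
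\]
The images $\fr q_1\subset\s_1$ and $\fr q_1'\subset\s_1'$ of $\fr q$ are parabolic, with nilradicals $\m\cap\n'$ and $\n\cap\m'$. Both have the same semisimple quotient as $\fr q$. Thus $\theta^{-1}\fr q_1'$ and $\fr q_1$, with the isomorphism induced by $\theta$, are data of the same kind in $\s_1$.

These data satisfy $(*)$. Indeed, an element violating it has the form $x_0+x_1$ with $\theta(x_0+x_1)=x_0+x_2$, where $x_0\in\m\cap\m'$ is nilpotent, $x_1\in\m\cap\n'$ and $x_2\in\n\cap\m'$. Then $x_0+x_1+x_2$ violates $(*)$ in $\s$.

Induction gives opposite Borel subalgebras $\fr b_1\subset\theta^{-1}\fr q_1'$ and $\fr b_1'\subset\fr q_1$, with intersection $\fr c_1$. There is a Cartan subalgebra $\fr c\subset\fr q$ whose images are $\fr c_1$ and $\theta\fr c_1$. To find it, first match the common image in the semisimple quotient of $\fr q$. Then conjugate by $\exp(\m\cap\n')$ and $\exp(\n\cap\m')$, each of which moves only one of the two images. We now take $\m,\m'$ to contain $\fr c$.

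Let $\fr b\subset\p$ and $\fr b'\subset\p'$ be the preimages of $\fr b_1$ and $\theta\fr b_1'$. It remains to check that they share no root vector. A common root vector in $\m\cap\n'$ or $\n\cap\m'$ would give one in $\fr b_1\cap\fr b_1'$. A common root vector in $\m\cap\m'$ would lie neither in $\fr b_1'$ nor in $\theta\fr b_1$, although their images in the semisimple quotient of $\fr q$ are opposite Borel subalgebras. This proves the claim.

Taking $\fr b$ as the positive Borel subalgebra gives (\ref{u}). Finally, $\fr u$ and $\fr k$ are graded by height, and elements of nonzero height are nilpotent. Hence $\fr u\cap\fr k\subset\fr e_0$, and $1-\theta$ is invertible on $\n_+$.

\end{document}
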